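\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\la}{\lambda}
\newcommand{\ox}{\otimes}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ann}{\operatorname{Ann}}

\title{Eigenvectors and Jordan structure of Gaudin models\\ with jordanian twist}
\author{Claude}
\date{Autonomous unpublished manuscript}

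\begin{document}
\maketitle

\begin{abstract}
The Gaudin model of a simple Lie algebra $\g$, with the jordanian twist along an $\fsl_2$ subalgebra, is in general not diagonalizable. Its space of states is determined here as a module over the integrals of motion, for all dominant integral weights and all distinct complex inhomogeneities. For the principal $\fsl_2$ every joint eigenspace has dimension two, or one in the case of a singlet, and every generalized eigenspace is a direct sum of that many cyclic indecomposable modules. The integrals generate a Frobenius algebra, which is an explicit quotient of a Gaudin algebra with magnetic field. For $\g=\fsl_2$ it follows that the known Bethe vectors miss an eigenvector in every level of nonzero spin. The missing vectors are given in closed form, and for real or generic inhomogeneities the Jordan form of the generating function is found.
\end{abstract}

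\section{Introduction}

An antisymmetric solution $r(\la)\in\g\ox\g$ of the classical Yang--Baxter equation defines commuting Gaudin hamiltonians \cite{Gaudin}
\begin{equation}\label{ham}
G_a=\sum_{b\neq a}r_{ab}(z_a-z_b),\qquad a=1,\dots,N .
\end{equation}
For the invariant solution $c_2^{\ox}/\la$, where $c_2^\ox$ is the Casimir tensor, the spectral problem is well understood. The higher integrals come from the centre at the critical level \cite{FFRe}, also in the presence of a magnetic field \cite{R06,FFT}. For a regular field they have a cyclic vector and their spectrum is described by monodromy-free opers \cite{FFRy}. For zero field the same holds on the singular vectors \cite{R20}, where each eigenvalue has exactly one eigenvector \cite{Lu}.

This paper concerns the jordanian deformation
\begin{equation}\label{rmat}
r_\xi(\la)=\frac{c_2^{\ox}}{\la}+\xi\,(h\ox e-e\ox h),\qquad \xi\neq0,
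\end{equation}
where $e,h,f$ is an $\fsl_2$-triple in $\g$. For $\g=\fsl_2$ the model appears in the work of Kulish and Stolin \cite{KS}. Its Bethe vectors were proposed by Kulish \cite{K}. Cirilo Ant\'onio and Manojlovi\'c \cite{CM} proved that they are eigenvectors, that their eigenvalues do not depend on $\xi$, and that they are killed by the global raising operator. Later papers treat a jordanian term depending on the spectral parameters \cite{CMS}, open boundaries \cite{CMN} and an additional nilpotent field \cite{KSJ}; the last of these also raises the case of higher rank. Jordan blocks of related spin chains are studied in \cite{NG,BG}. To our knowledge, neither the number of eigenvectors of the twisted Gaudin model nor its Jordan structure has been determined, even for $\fsl_2$.

Both questions are answered here for the principal triple in any simple $\g$, which includes the model of \cite{CM}. Let $E,H,F$ be the global generators of the triple. The integrals of motion turn out to commute with an involution that anticommutes with $E$. It splits every generalized eigenspace, other than that of a singlet, into two indecomposable modules, each with a cyclic vector and a single eigenvector. The two eigenvectors are
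\begin{equation}\label{pair}
\Psi\in\ker E\qquad\text{and}\qquad \Phi=FH^{-1}\Psi .
\end{equation}
Only the first can be one of the Bethe vectors of \cite{K,CM}. Both modules, and the algebra generated by the integrals, are described explicitly in terms of the untwisted model. None of this requires the $z_a$ to be generic.

The main step holds for every $\fsl_2$-triple. It is an explicit intertwiner from the untwisted model in the magnetic field $\xi(e+uf)$, with $u$ an indeterminate, to the twisted model. It is constructed in the setting of Kirillov's family algebras \cite{Kir}, and is then combined with the cyclicity theorem of Feigin, Frenkel and Rybnikov \cite{FFRy}. Other ingredients also have precedents. The homomorphism $J$ below is close in spirit to the passage from dynamical to non-dynamical twists in \cite{KMST}. The weight filtration is used as in \cite{MTV,R20}, and the duality argument in theorem \ref{thm:main} follows Lu \cite{Lu}. The operator $\Gamma$ of lemma \ref{lem:K} accounts for the Pochhammer symbols found in \cite{CM}.

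Section 2 introduces the twisted integrals and the intertwiner. Section 3 contains the results on eigenvectors and generalized eigenspaces, and their specialization to $\fsl_2$. A consequence for the Knizhnik--Zamolodchikov equation is noted in the conclusion. The auxiliary lemmas are proved in the appendix.

\section{Twisted Gaudin model}

Let $\g$ be a complex simple Lie algebra and let $\fs\subset\g$ be spanned by $e,h,f$, with $[h,e]=2e$, $[h,f]=-2f$, $[e,f]=h$. The invariant form is normalized by $(h,h)=1$, and $c_2^\ox=\sum_i x^i\ox x^i$ for an orthonormal basis $x^i$. Fix distinct $z_1,\dots,z_N\in\bbC$ and $\xi\ne0$. The space of states
\[
\cH=V_{\ell_1}\ox\dots\ox V_{\ell_N}
\]
is a product of finite-dimensional irreducible $\g$-modules. The action of $x\in\g$ at site $a$ is written $x_a$, and $E=\sum e_a$, $H=\sum h_a$, $F=\sum f_a$. The \emph{weight} of a vector means its eigenvalue under $H$, unless $\g$ is mentioned.

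We first recall the untwisted model. Let $\g_-$ be the part of the loop algebra spanned by the modes $x[-n]$, $n\geq1$, and let $\fz\subset U(\g_-)^{\g}$ be the Feigin--Frenkel centre. It contains $S_2=\sum_i x^i[-1]^2$. For $S\in\fz$ and a magnetic field $\chi\in\g$, let $S(\la;\chi)\in U(\g)^{\ox N}$ be the image of $S$ under the homomorphism
\begin{equation}\label{ev}
x[-n]\mapsto\sum_{a=1}^N\frac{x_a}{(\la-z_a)^n}+\delta_{n1}(\chi,x).
\end{equation}
The Gaudin algebra $A_\chi$ is generated by all $S(\la;\chi)$, $\la\neq z_a$. The following published facts are used.
\begin{description}
\item[(G1)] $A_\chi$ is commutative. The algebra $A_0$ commutes with the diagonal $\g$ and contains the centre of the diagonal $U(\g)$; see \cite{FFRe,R06,FFT} and \cite[Section 2]{R20}.
\item[(G2)] $\fz$ is the centralizer of $S_2$ in $U(\g_-)$ \cite[Theorem 1]{R08}.
\item[(G3)] If $\chi$ is regular, in particular if it is principal nilpotent, then $A_\chi$ has a cyclic vector in $\cH$. Its image in $\End\cH$ is the algebra of functions on the scheme of monodromy-free opers attached to $(z_a)$, $(\ell_a)$ and $\chi$ \cite[Corollary 5]{FFRy}.
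\item[(G4)] For real $z_a$, and for generic $z_a$, the algebra $A_0$ has simple spectrum on the $\g$-singular vectors of $\cH$ \cite[Corollary 3.4]{R20}.
\end{description}

The L-operator of \eqref{rmat} is the untwisted one plus $\xi(Eh-He)$, with $h$ and $e$ acting in the auxiliary space. The twist therefore amounts to an operator-valued magnetic field, and an ordering rule is needed to substitute it for $\chi$.

Let $R$ be either $U(\g)^{\ox N}$ or $\End W$ for a finite-dimensional $\fs$-module $W$. In both cases $E,H,F\in R$ denote the images of $e,h,f$. A \emph{family} is an $SL_2$-equivariant polynomial map $X:\fs\to R$. Families form a graded algebra under pointwise multiplication. Two examples are $Q(\chi)=(\chi,\chi)$ and the map $T$ sending $\chi$ to its image in $R$.

\begin{definition}\label{def:J}
For a homogeneous family $X$ of degree $k$ write $X(h+\tau e)=\sum_{n=0}^k\tau^nX_n$ and set
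\begin{equation}\label{J}
J(X)=\sum_{n=0}^k(-1)^n\,H(H-2)\cdots(H-2n+2)\;X_n\,E^{k-n}.
\end{equation}
The map $J$ is extended to all families by linearity.
\end{definition}

\begin{lemma}\label{lem:J}
The map $J$ has the following properties.
\begin{description}
\item[i.] It is a homomorphism of algebras.
\item[ii.] $J(X)$ commutes with $E$, and $[H,J(X)]=2kJ(X)$ if $X$ has degree $k$.
\item[iii.] $J(X)=X$ in degree $0$ and $J(X)=X(h)E-HX(e)$ in degree $1$. Moreover $J(T)=0$ and $J(Q)=E^2$.
\end{description}
\end{lemma}

Since $\fz$ consists of $\g$-invariants, the maps $\chi\mapsto S(\la;\xi\chi)$, $\chi\in\fs$, are families. Let $\cA$ be the algebra they generate. It is commutative by (G1), and evaluation at $\chi$ maps it onto $A_{\xi\chi}$. The quadratic generator is
\begin{equation}\label{S2}
S_2(\la;\xi\chi)=\sum_{a=1}^N\Bigl[\frac{c_2(a)}{(\la-z_a)^2}+\frac{2}{\la-z_a}\Bigl(\sum_{b\ne a}\frac{c_2^\ox(a,b)}{z_a-z_b}+\xi\chi_a\Bigr)\Bigr]+\xi^2Q(\chi),
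\end{equation}
where $c_2(a)$ is the Casimir element at site $a$. Its value at $\la=\infty$ and the sum of its residues show that $Q,T\in\cA$.

The \emph{twisted Gaudin algebra} $\cB\subset\End\cH$ is the image of $J(\cA)$. It is commutative by lemma \ref{lem:J}. Since $J$ sends the family $\chi_a$ to $h_aE-He_a=\sum_{b\neq a}(h_ae_b-e_ah_b)$, it sends \eqref{S2} to
\begin{equation}\label{t}
t(\la)=\sum_{a=1}^N\Bigl(\frac{c_2(a)}{(\la-z_a)^2}+\frac{2G_a}{\la-z_a}\Bigr)+\xi^2E^2 ,
\end{equation}
where the $G_a$ are the hamiltonians \eqref{ham} of the r-matrix \eqref{rmat}. For commuting symbols \eqref{J} reduces to $X(Eh-He)$, so the other generators of $\cB$ quantize the higher spectral invariants of the twisted L-operator. For $\g=\fsl_2$ the algebra $\fz$ is generated by $S_2$ and its derivatives. Then $\cB$ is generated by $t(\la)$, which is the generating function of \cite{CM}.

To describe the action of $J(X)$ we need generators for the families. Let $P_d$ be the irreducible $\fs$-module of homogeneous polynomials of degree $d$ in variables $x,y$, with
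\[
E=x\partial_y,\qquad H=x\partial_x-y\partial_y,\qquad F=y\partial_x .
\]
The following formulas define linear families $\alpha$ and $\beta$ with values in $\Hom(P_d,P_{d+2})$ and $\Hom(P_d,P_{d-2})$ respectively:
\begin{equation}\label{ab}
\begin{aligned}
\alpha(e)&=x^2,&\alpha(h)&=-2xy,&\alpha(f)&=-y^2,\\
\beta(e)&=\partial_y^2,&\beta(h)&=2\partial_x\partial_y,&\beta(f)&=-\partial_x^2 .
\end{aligned}
\end{equation}
Maps between different modules are regarded as blocks of an endomorphism of their direct sum, so that $J$ and lemma \ref{lem:J} apply to them.

\begin{lemma}\label{lem:gen}
Every family with values in $\Hom(P_d,P_{d'})$ is a linear combination of the $Q^iT^j\alpha^\delta$ if $d'=d+2\delta$, and of the $Q^iT^j\beta^\delta$ if $d'=d-2\delta$, where $i,j,\delta\ge0$ are integers. If $d-d'$ is odd, the family is zero.
\end{lemma}

A finite-dimensional $\fs$-module $W$ splits as a vector space into
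\begin{equation}\label{pm}
W^+=\sum_{i\geq0}E^{2i}\ker F,\qquad W^-=EW^+ .
\end{equation}
Equivalently, $W^\pm$ are the eigenspaces of the involution equal to $(-1)^{j+m}$ on the states of spin $j$ and weight $2m$. On $W[u]=W\ox\bbC[u]$ a family $X$ acts by $X(e+uf)$. In particular $Q$ acts by $u$, and $T$ acts by
\[
T_u=E+uF .
\]
By equivariance every $X(e+uf)$ commutes with $T_u$. Below, $\ker T_u$ is the kernel in $W[u]$, and $0!!=1!!=1$.

\begin{lemma}\label{lem:pi}
There is a unique linear map $\pi:W[u]\to W$ such that
\begin{equation}\label{pi}
\pi\, T_u=0,\qquad \pi\, u=E^2\pi,\qquad \pi(w)=\frac{w}{d!!}\quad\text{if } w\in W,\ Fw=0,\ Hw=-dw .
\end{equation}
Its image is $W^+$, and
\begin{equation}\label{kerpi}
\ker\pi=T_uW[u]+u\ker T_u,\qquad \ker (E\pi)=T_uW[u]+\ker T_u .
\end{equation}
\end{lemma}

The main lemma states that $\pi$ turns the magnetic field into the twist.

\begin{lemma}\label{lem:main}
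For every family $X$ with values in $\End W$,
\begin{equation}\label{inter}
\pi\,X(e+uf)=J(X)\,\pi .
\end{equation}
In particular $J(X)$ preserves $W^+$ and $W^-$.
\end{lemma}

\begin{proof}
The map $\pi$ respects direct sums of $\fs$-modules, so it suffices to treat families with values in $\Hom(P_d,P_{d'})$. By lemma \ref{lem:J} the identity \eqref{inter} passes to sums and compositions. By lemma \ref{lem:gen} it remains to check it for $Q,T,\alpha,\beta$. For $Q$ and $T$ it is contained in \eqref{pi}.

Both sides of \eqref{inter} vanish on $T_uP_d[u]$, and both turn multiplication by $u$ into $E^2$. The proof of lemma \ref{lem:pi} shows that $y^d$ generates $P_d[u]/T_uP_d[u]$ over $\bbC[u]$. Hence it is enough to apply both sides to $y^d$. From lemma \ref{lem:J}.iii and \eqref{ab}, on $P_d$,
\begin{align*}
J(\alpha)&=-x^2(x\partial_x+y\partial_y+2)=-(d+2)\,x^2,\\
J(\beta)&=(x\partial_x+y\partial_y+2)\,\partial_y^2=d\,\partial_y^2 .
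\end{align*}
Since $T_u(xy^{d+1})=(d+1)x^2y^d+uy^{d+2}$, modulo the image of $T_u$ one has
\begin{equation}\label{alphamod}
\alpha(e+uf)\,y^d=x^2y^d-uy^{d+2}\equiv-\frac{d+2}{d+1}\,u\,y^{d+2}.
\end{equation}
As $E^2y^{d+2}=(d+2)(d+1)x^2y^d$, this gives
\[
\pi\bigl(\alpha(e+uf)y^d\bigr)=-\frac{(d+2)^2}{(d+2)!!}\,x^2y^d=-\frac{d+2}{d!!}\,x^2y^d=J(\alpha)\pi(y^d).
\]
For $d\geq2$ one has $\beta(e+uf)y^d=d(d-1)y^{d-2}$, and therefore
\[
\pi\bigl(\beta(e+uf)y^d\bigr)=\frac{d(d-1)}{(d-2)!!}\,y^{d-2}=\frac{d^2(d-1)}{d!!}\,y^{d-2}=J(\beta)\pi(y^d).
\]
This proves \eqref{inter}. Thus $J(X)$ preserves the image $W^+$ of $\pi$. It commutes with $E$, so it preserves $W^-$ as well.
\end{proof}

The eigenvectors will be found in the subspaces
\[
K=\ker E,\qquad K'=FK,\qquad\text{which satisfy}\quad \ker E^2=K\oplus K'.
\]
The weights of $K$ are nonnegative. Let $K_{>0}$ be the sum of its weight spaces of positive weight, and let $\Gamma$ be the invertible operator on $K$ equal to $(-1)^{\lfloor d/2\rfloor}d!!$ in weight $d$.

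\begin{lemma}\label{lem:K}
For every family $X$ with values in $\End W$:
\begin{description}
\item[i.] $J(X)$ preserves $K$, $K_{>0}$ and $K'$;
\item[ii.] $FH^{-1}:K_{>0}\to K'$ is a bijection commuting with $J(X)$;
\item[iii.] $J(X)\,\Gamma=\Gamma\,X(e)$ on $K$.
\end{description}
\end{lemma}

\section{Spectrum and eigenvectors of the twisted Gaudin model}

Let $\Sigma$ be the set of joint eigenvalues of the untwisted algebra $A_0$ on $\cH$. By (G1) the generalized eigenspace of $\theta\in\Sigma$ is an isotypic $\g$-module,
\[
\cH^0_\theta\cong V_\nu^{\oplus m_\theta},\qquad \nu=\nu(\theta).
\]
We call $\theta$ a \emph{singlet} if $\nu=0$. Each $\theta$ defines the character $X\mapsto\theta(X(0))$ of $\cA$. Let $\cH_\theta$ be the generalized eigenspace of the operators $J(X)$ for this character, and put $\cH_\theta^\pm=\cH_\theta\cap\cH^\pm$. Let $\cN_\theta$ be the ordinary eigenspace of the operators $X(e)$ for the same character. Thus $\cN_\theta$ is an eigenspace of the untwisted model in the nilpotent field $\xi e$.

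\begin{theorem}\label{thm:any}
For any $\fsl_2$-triple in $\g$ the following holds.
\begin{description}
\item[i.] $\cH=\bigoplus_{\theta\in\Sigma}(\cH_\theta^+\oplus\cH_\theta^-)$ as a $\cB$-module, and
\begin{equation}\label{dims}
\dim\cH^\pm_\theta=\frac{m_\theta}{2}\bigl(\dim V_\nu\pm\dim V_\nu^h\bigr),
\end{equation}
where $V_\nu^h$ is the kernel of $h$ in $V_\nu$.
\item[ii.] The maps $\pi$ and $E\pi$ induce isomorphisms
\begin{equation}\label{modules}
\frac{\cH[u]}{T_u\cH[u]+u\ker T_u}\cong\cH^+,\qquad
\frac{\cH[u]}{T_u\cH[u]+\ker T_u}\cong\cH^- ,
\end{equation}
which carry $X(e+uf)$ to $J(X)$ for all $X\in\cA$.
\item[iii.] $\cN_\theta\subset K$, and the eigenspace of $\cB$ in $\cH_\theta$ is
\begin{equation}\label{eig}
\Gamma\cN_\theta\;\oplus\;FH^{-1}\bigl(\Gamma\cN_\theta\cap K_{>0}\bigr).
\end{equation}
\end{description}
\end{theorem}

\begin{proof}
Let $Y\subset\cH$ be a $\cB$-invariant subspace spanned by weight vectors, and let $Y_{\geq p}$ be the sum of its weight spaces of weight at least $p$. By lemma \ref{lem:J}, $X(0)$ preserves weights and $J(X)-X(0)$ strictly raises them. So $J(X)$ preserves $Y_{\ge p}$ and acts on $Y_{\geq p}/Y_{\geq p+1}$ as $X(0)$. Taking a generalized eigenspace is an exact functor on finite-dimensional $\cA$-modules. Hence $Y=\bigoplus_\theta (Y\cap\cH_\theta)$, and
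\begin{equation}\label{gr}
\operatorname{gr}(Y\cap\cH_\theta)=Y\cap\cH_\theta^0 ,
\end{equation}
where $\operatorname{gr}$ of a subspace is the span of the lowest weight components of its vectors.

By lemma \ref{lem:main} this applies to $Y=\cH^\pm$. Now $\dim P_d^+-\dim P_d^-$ is $1$ for even $d$ and $0$ for odd $d$, which is the dimension of the zero weight space of $P_d$. This proves \textbf{i}. Part \textbf{ii} follows from lemmas \ref{lem:pi} and \ref{lem:main}, since $E$ commutes with $J(X)$.

The operator $E=T(e)$ is nilpotent and $T\in\cA$, so $\cN_\theta\subset K$. Likewise $E^2=J(Q)\in\cB$ is nilpotent, so every eigenvector of $\cB$ lies in $K\oplus K'$. Both summands are invariant, so each eigenspace is the direct sum of its intersections with them. By lemma \ref{lem:K}.iii the intersection with $K$ is $\Gamma\cN_\theta$. By lemma \ref{lem:K}.ii the intersection with $K'$ is the second term of \eqref{eig}.
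\end{proof}

Let $\cO$ be the algebra of the operators $X(e+uf)$, $X\in\cA$, on $\cH[u]$. It is the untwisted Gaudin algebra in the field $\xi(e+uf)$, and it contains $u$ and $T_u$. The main result is the following.

\begin{theorem}\label{thm:main}
Let the triple be principal. For all dominant integral $\ell_a$, all distinct $z_a\in\bbC$ and all $\xi\neq0$ the following holds.
\begin{description}
\item[i.] Each $\cN_\theta$ is spanned by a single vector $\psi_\theta$. If $\theta$ is not a singlet, the eigenspace of $\cB$ in $\cH_\theta$ is two-dimensional, with basis
\[
\Psi_\theta=\Gamma\psi_\theta,\qquad \Phi_\theta=FH^{-1}\Psi_\theta .
\]
If $\theta$ is a singlet, the eigenspace is spanned by $\Psi_\theta$.
\item[ii.] $\cH_\theta^+\neq0$, and $\cH_\theta^-=0$ exactly when $\theta$ is a singlet. Every nonzero $\cH^\pm_\theta$ is a cyclic indecomposable $\cB$-module with exactly one eigenvector up to a scalar.
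\item[iii.] $\cB$ is a Frobenius algebra and $\cH^+$ is its regular representation. The algebra $\cB[E]$ is maximal commutative in $\End\cH$, and $\cH$ is its regular representation.
\item[iv.] The assignment $X(e+uf)\mapsto J(X)$ induces an isomorphism
\begin{equation}\label{pres}
\cO\big/\bigl(T_u\cO+u\Ann_{\cO}T_u\bigr)\cong\cB .
\end{equation}
\end{description}
\end{theorem}

\begin{proof}
\textbf{i.} The antipode $\omega$ of $U(\g_-)$ fixes $S_2$, so by (G2) it preserves $\fz$. By \eqref{ev}, the transpose of $S(\la;\chi)$ on $\cH$ is $(\omega S)(\la;-\chi)$ on $\cH^*$. Thus the transposes of the operators $X(e)$ form the algebra $A_{-\xi e}$ acting on $\cH^*$. This space is again a tensor product of irreducible modules, so it is cyclic by (G3). The space $\cN_\theta$ is dual to the quotient of this cyclic module by a maximal ideal. Hence $\dim\cN_\theta\leq1$.

Choose the positive roots so that $h$ is dominant. The largest weight in $\cH_\theta^0$ is $d=\nu(h)$, and $d>0$ unless $\nu=0$. By \eqref{gr}, $\cH_\theta\cap\cH_{\geq d}$ is nonzero while $\cH_\theta\cap\cH_{\geq d+1}=0$. The first of these spaces is $\cB$-invariant, and it is killed by $E$ because $E$ preserves $\cH_\theta$. It therefore contains an eigenvector $\Psi_\theta\in K$, whose lowest component has weight exactly $d$. By \eqref{eig}, $\Gamma\cN_\theta=\bbC\Psi_\theta$. Moreover $\Psi_\theta\in K_{>0}$ if and only if $d>0$. Now \eqref{eig} gives the claim.

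\textbf{ii.} By (G3) there is a vector $v\in\cH$ which is cyclic for the operators $X(e)$. In other words
\begin{equation}\label{cyc}
\cH[u]=\cO v+u\,\cH[u].
\end{equation}
Applying $\pi$ gives $\cH^+=\cB\pi(v)+E^2\cH^+$. Since $E^2\in\cB$ is nilpotent, iteration yields
\begin{equation}\label{cyc2}
\cH^+=\cB\,\pi(v),\qquad \cH^-=\cB\,E\pi(v).
\end{equation}
The direct summands $\cH_\theta^\pm$ of these modules are cyclic too. By \eqref{dims}, $\cH_\theta^+\neq0$, and $\cH_\theta^-\neq0$ exactly when $\nu\neq0$. Each nonzero summand contains an eigenvector, and by \textbf{i} it can contain only one. Such a module is indecomposable.

\textbf{iii.} An element of $\cB$ that kills $\pi(v)$ is zero, by \eqref{cyc2} and commutativity. So $\cB\cong\cH^+$ as a $\cB$-module. By \textbf{ii} each local factor of $\cB$ has a one-dimensional socle, which means that $\cB$ is Frobenius. By \eqref{cyc2} the commutative algebra $\cB[E]$ has the cyclic vector $\pi(v)$ in $\cH$. It therefore acts by its regular representation and equals its own commutant.

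\textbf{iv.} Since $\cB$ acts faithfully on $\cH^+=\pi(\cH[u])$, lemma \ref{lem:main} shows that the assignment is a well-defined surjection $\cO\to\cB$. Its kernel consists of the $Z\in\cO$ with $\pi Z=0$. By \eqref{kerpi} the kernel contains $I=T_u\cO+u\Ann_\cO T_u$.

For the converse we need two observations. First, by \eqref{cyc} and Nakayama's lemma there is a polynomial $g(u)$ with $g(0)=1$ and $g\,\cH[u]\subset\cO v$. In particular, an element of $\cO$ that kills $v$ kills $g\,\cH[u]$, and so is zero. Second, for a number $u\neq0$ the operator $T_u$ is conjugate to $\sqrt u\,H$. If $n$ is the largest weight in $\cH$, it follows that
\[
T_u\prod_{k=1}^n(T_u^2-k^2u)=0 .
\]
The product belongs to $\Ann_\cO T_u$, so $u^{n+1}\in I$. Hence $g$ is invertible modulo $I$.

Now let $\pi Z=0$. By \eqref{kerpi}, $Zv=T_uq_1+uq_2$ with $q_1,q_2\in\cH[u]$ and $T_uq_2=0$. Write $gq_i=Z_iv$ with $Z_i\in\cO$. Then $T_uZ_2$ and $gZ-T_uZ_1-uZ_2$ both kill $v$, so both are zero. Thus $gZ\in I$, and therefore $Z\in I$.
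\end{proof}

\begin{corollary}\label{cor:count}
Let the triple be principal and the $z_a$ real or generic. If $\cH$ has $n$ irreducible $\g$-summands, of which $n_0$ are trivial, then the joint eigenvectors of $\cB$ span a space of dimension $2n-n_0$.
\end{corollary}

\begin{proof}
By (G4) all $m_\theta$ equal $1$. So $\Sigma$ has $n$ elements, and $n_0$ of them are singlets.
\end{proof}

For $\g=\fsl_2$ the triple is principal, and the highest weights are integers $\ell_a\geq0$. The Bethe vectors of \cite{K,CM} are
\[
\Psi_M=X^-(\mu_1)\bigl(X^-(\mu_2)+\xi\bigr)\cdots\bigl(X^-(\mu_M)+(M-1)\xi\bigr)\Omega_+ ,
\]
where $\Omega_+$ is the product of the highest weight vectors,
\[
X^-(\mu)=\sum_{a}\frac{f_a}{\mu-z_a}-\frac\xi2H,\qquad\text{and}\qquad
\sum_a\frac{\ell_a}{\mu_i-z_a}=\sum_{j\ne i}\frac2{\mu_i-\mu_j}.
\]

\begin{corollary}\label{cor:sl2}
Let $\g=\fsl_2$.
\begin{description}
\item[i.] If $\Psi_M\neq0$ and $2M<\sum_a\ell_a$, then the joint eigenspace of the operators $t(\la)$ that contains $\Psi_M$ has the basis $\Psi_M$, $FH^{-1}\Psi_M$. The second vector is not in the span of the Bethe vectors.
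\item[ii.] Let $\theta$ have highest weight $d$ and $m_\theta=1$; the latter is automatic for real or generic $z_a$. For all $\la\notin\{z_1,\dots,z_N\}$, with at most $N$ exceptions, the Jordan blocks of $t(\la)$ on $\cH_\theta$ have sizes
\[
\lfloor d/2\rfloor+1\qquad\text{and}\qquad\lceil d/2\rceil ,
\]
the second block being absent for $d=0$.
\end{description}
\end{corollary}

\begin{proof}
By \cite[Theorem 3.1 and Remark 3.2]{CM}, the nonzero Bethe vectors are eigenvectors and lie in $K$. The components of $\Psi_M$ have weights at least $\sum_a\ell_a-2M>0$. So $\Psi_M\in K_{>0}$, and \textbf{i} follows from \eqref{eig} and theorem \ref{thm:main}.i, since $K\cap K'=0$.

For \textbf{ii}, use \eqref{gr} to choose $w\in\cH_\theta^+$ whose lowest component is the lowest weight vector of $\cH^0_\theta\cong P_d$. Then $w,Ew,\dots,E^dw$ is a basis of $\cH_\theta$, and the vectors with even exponents span $\cH_\theta^+$. The operator $t(\la)$ preserves $\cH^+_\theta$ and commutes with $E$. Hence
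\[
t(\la)\big|_{\cH_\theta}=\Lambda_0(\la)+\Lambda_1(\la)E^2+\Lambda_2(\la)E^4+\cdots
\]
with scalar coefficients. For $d\leq1$ this is a scalar operator, as claimed. For $d\geq2$, formula \eqref{t} gives $\Lambda_1(\la)=\xi^2+\sum_a b_a/(\la-z_a)$ with constants $b_a$. This function has at most $N$ zeros. Away from them $t(\la)-\Lambda_0(\la)$ is $E^2$ times an invertible operator commuting with $E$. It therefore has the same Jordan blocks as $E^2$, and these have the stated sizes.
\end{proof}

\begin{remark}
Take two sites of spin $\frac12$, with product basis $v_{\pm\pm}$, and put $z=z_1-z_2$ and $s=v_{+-}-v_{-+}$. The eigenvectors in $\ker E$ are $v_{++}$ and $s-\frac{\xi z}{2}v_{++}$. The additional eigenvector is $v_{+-}+v_{-+}$. The Jordan block of size two is seen from
\[
\Bigl(G_1-\frac1z\Bigr)\Bigl(v_{--}+\frac{\xi z}{4}\,s\Bigr)=\frac{\xi^2z}{2}\,v_{++} .
\]
\end{remark}

\begin{remark}
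For the principal triple, $e+u_0f$ is regular for every $u_0\in\bbC$. The Nakayama argument in the proof of theorem \ref{thm:main}.iv, applied at $u_0$, shows that $\cO/(u-u_0)\cO$ has dimension $\dim\cH$. By (G3) it is then isomorphic to the image of $A_{\xi(e+u_0f)}$. So $\operatorname{Spec}\cO$ is a flat family of schemes of monodromy-free opers over the $u$-line, and \eqref{pres} gives the equations of $\operatorname{Spec}\cB$ inside it.
\end{remark}

\begin{remark}
Replacing $H$ by $H-c$ in \eqref{J} gives a homomorphism $J_c$, by the same proof. The hamiltonians become $G_a+c\,\xi e_a$, which for $\fsl_2$ is the model of \cite{KSJ}. Now $J_c(T)=cE$, so for $c\neq0$ all eigenvectors lie in $K$. If also $c\notin\{2,3,\dots\}$, lemma \ref{lem:K}.iii holds with an invertible $\Gamma$ whose eigenvalues satisfy $\gamma(d+2)=-(d+2-c)\gamma(d)$. For the principal triple all eigenspaces are then one-dimensional. Thus a small nilpotent field removes the second eigenvector.
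\end{remark}

\section{Conclusion}

The jordanian twist leaves the eigenvalues of the Gaudin model unchanged, but it reorganizes the multiplets. For the principal triple the multiplets belonging to one eigenvalue become two indecomposable modules, or one in the case of singlets. These modules are determined by \eqref{modules}, and the algebra acting on them by \eqref{pres}. The algebraic Bethe Ansatz of \cite{CM} works inside $\ker E$, and the operator $FH^{-1}$ supplies all eigenvectors outside it, up to the addition of eigenvectors in $\ker E$.

The operator $FH^{-1}$ does not depend on the $z_a$. Hence, if $\psi$ solves the twisted Knizhnik--Zamolodchikov equations $\kappa\,\partial_{z_a}\psi=G_a\psi$ and takes values in $K_{>0}$, lemma \ref{lem:K} shows that $FH^{-1}\psi$ is a second solution.

Two questions are left open. For a non-principal triple, theorem \ref{thm:any} expresses the eigenspaces through those of the untwisted model in a non-regular nilpotent field, but their dimensions are not computed here. In higher rank, the Jordan form of an individual hamiltonian on the indecomposable modules $\cH_\theta^\pm$ is not determined.

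\appendix
\section{Appendix: proofs of lemmas}

\noindent\textbf{Proof of lemma \ref{lem:J}.}
Let $X$ have degree $k$, and put $Y=X(h)$ and $D=[E,\,\cdot\,]$. Equivariance gives $[H,Y]=0$ and $e^{\tau D}Y=X(h-2\tau e)$. So $D^nY=n!\,(-2)^nX_n$, and $D^nY=0$ for $n>k$. For a scalar variable $p$ define
\[
J_p(X)=\sum_{n=0}^k\binom pn (D^nY)\,E^{k-n}.
\]
Then $J(X)$ is obtained from $J_p(X)$ by substituting $p=H/2$ on the left. Each $(D^nY)E^{k-n}$ raises weights by $2k$, which gives $[H,J(X)]=2kJ(X)$.

Pascal's rule gives $EJ_p(X)=J_{p+1}(X)E$. Since $E\,\phi(H/2)=\phi(H/2-1)E$ for any polynomial $\phi$, it follows that $EJ(X)=J(X)E$. This proves \textbf{ii}.

Let $X'$ have degree $k'$ and put $Y'=X'(h)$. Moving all factors $H$ to the left shows that $J(X)J(X')$ is obtained from $J_p(X)J_{p-k}(X')$ by the same substitution. We use $E^jZ=\sum_i\binom ji(D^iZ)E^{j-i}$, then Vandermonde's identity, and then the Leibniz rule:
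\begin{align*}
J_p(X)J_{p-k}(X')&=\sum_{n,n',i}\binom pn\binom{p-k}{n'}\binom{k-n}{i}(D^nY)(D^{n'+i}Y')\,E^{k+k'-n-n'-i}\\
&=\sum_{n,r}\binom pn\binom{p-n}{r}(D^nY)(D^rY')\,E^{k+k'-n-r}\\
&=\sum_m\binom pm D^m(YY')\,E^{k+k'-m}=J_p(XX').
\end{align*}
This proves \textbf{i}. Part \textbf{iii} is read off from \eqref{J}, using $Q(h+\tau e)=1$.\qed

\medskip\noindent\textbf{Proof of lemma \ref{lem:gen}.}
If $d-d'$ is odd, then $-1\in SL_2$ acts trivially on $\fs$ and by $-1$ on $\Hom(P_d,P_{d'})$, so the family is zero.

Otherwise put $\delta=|d-d'|/2$, and let $\eta$ be $\alpha^\delta$ if $d'\geq d$ and $\beta^\delta$ if $d'<d$. We use induction on the degree $k$ of a homogeneous family $X$. By equivariance $X(e)$ commutes with $E$ and raises weights by $2k$. By the Clebsch--Gordan rule, the space of such operators $P_d\to P_{d'}$ is one-dimensional if $0\leq k-\delta\leq\min(d,d')$, and zero otherwise. In the first case it is spanned by $E^{k-\delta}\eta(e)$, since this operator does not kill $y^d$.

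After subtracting a multiple of $T^{k-\delta}\eta$ if necessary, we may therefore assume that $X(e)=0$. Then $X$ vanishes on the orbit of $e$, which is dense in the cone $Q=0$. Since $Q$ is irreducible, either $X=0$ or $X=QX'$ for a family $X'$ of degree $k-2$. The induction hypothesis applies to $X'$.\qed

\medskip\noindent\textbf{Proof of lemma \ref{lem:pi}.}
It suffices to take $W=P_d$. In the basis $w_i=x^iy^{d-i}$,
\[
T_uw_i=(d-i)\,w_{i+1}+i\,u\,w_{i-1}.
\]
Let $C=P_d[u]/T_uP_d[u]$. The relations with $i<d$ say exactly that in $C$ the $w_j$ with odd $j$ vanish, and each $w_{2j}$ is a certain nonzero multiple of $u^jw_0$. The relation with $i=d$ follows from these if $d$ is even, and it reads $u^{(d+1)/2}w_0=0$ if $d$ is odd. So $C$ is generated by $w_0=y^d$, and
\[
C\cong\bbC[u]\quad(d\text{ even}),\qquad C\cong\bbC[u]/(u^{(d+1)/2})\quad(d\text{ odd}).
\]
Since $E^{d+1}w_0=0$, the rule $u^jw_0\mapsto E^{2j}w_0/d!!$ is well defined on $C$. It gives the unique map satisfying \eqref{pi}, and its image is $P_d^+$.

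If $d$ is odd, both $\pi$ and $E\pi$ are injective on $C$. Also $\ker T_u=0$, because $T_u$ is a square matrix whose cokernel is torsion. This gives \eqref{kerpi}.

If $d$ is even, the kernels of $\pi$ and $E\pi$ on $C$ are $u^{d/2+1}C$ and $u^{d/2}C$. The module $\ker T_u$ has rank one and contains $(x^2-uy^2)^{d/2}$. This element generates it, because its coefficient of $x^d$ is $1$. It equals $\alpha(e+uf)^{d/2}\cdot1$. Since $\alpha(e+uf)$ commutes with $T_u$, repeated use of the elementary congruence \eqref{alphamod} shows that its class in $C$ is a nonzero multiple of $u^{d/2}w_0$. So the image of $\ker T_u$ in $C$ is $u^{d/2}C$, and \eqref{kerpi} follows again.\qed

\medskip\noindent\textbf{Proof of lemma \ref{lem:K}.}
\textbf{i.} The operator $J(X)$ commutes with $E$ and does not lower weights, so it preserves $K$, $K_{>0}$ and $\ker E^2$. It also preserves the sums $W_{\rm even}$ and $W_{\rm odd}$ of the even and odd weight spaces. In $P_d$, $d\geq1$, the spaces $K$ and $K'$ are spanned by $E^dy^d$ and $E^{d-1}y^d$. Hence
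\[
K'=\ker E^2\cap\bigl(W^-_{\rm even}\oplus W^+_{\rm odd}\bigr),
\]
and this is invariant by lemma \ref{lem:main}.

\textbf{ii.} For $w\in K$ one has $EFw=Hw$. So $E:K'\to K_{>0}$ is a bijection with inverse $FH^{-1}$. It commutes with $J(X)$, and so does its inverse.

\textbf{iii.} Put $\gamma(d)=(-1)^{\lfloor d/2\rfloor}d!!$, so that $\gamma(d+2)=-(d+2)\gamma(d)$. Let $X$ have degree $k$ and let $w\in K$ have weight $d$. Only the term $n=k$ of \eqref{J} survives on $w$, and $X_k=X(e)$. The vector $X(e)w$ lies in $K$ and has weight $d+2k$. Therefore
\[
J(X)w=(-1)^k(d+2k)(d+2k-2)\cdots(d+2)\,X(e)w=\frac{\gamma(d+2k)}{\gamma(d)}\,X(e)w ,
\]
which is the claim.\qed

\end{document}
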